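\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathrm{Mod}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{lemma}{Lemma}

\title{Crosscap slides and arithmetic quotients of the mapping class group of a non-orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Deniz and Singhof on arithmetic quotients of mapping class groups of non-orientable surfaces. All the elementary matrices that are needed come from a single formula for crosscap slides. The proof works for both parities of the genus.
\end{abstract}

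\section{Introduction}

This note is about the action of the mapping class group $\M(N_{g+1})$ on the homology of a finite covering of $N_{g+1}$, the connected sum of $g+1$ projective planes. Actions of this kind produce arithmetic quotients for orientable surfaces (Looijenga \cite{Lo}, Grunewald-Larsen-Lubotzky-Malestein \cite{GLLM}) and for automorphism groups of free groups (Grunewald-Lubotzky \cite{GL}). We prove the following theorem, which for even $g$ is due to Deniz and Singhof \cite{DS}.

\medskip
\textbf{Theorem.}
\emph{Let $g\geq 4$ and $k\geq 1$ be integers, and let $R=\Z[e^{2\pi i/k}]$ be the ring of integers of the $k$-th cyclotomic field. Then some subgroup $\Gamma$ of finite index in $\M(N_{g+1})$ admits a homomorphism
\[\sigma:\Gamma\rightarrow \SL(g-1,R)^k\]
whose image has finite index.}

\medskip
We use the same covering and the same $k$ characters of the deck group as \cite{DS}, and we finish with the same theorem of Vaserstein on elementary matrices. The task is to find those matrices in the image. In \cite{DS} this is done by passing to the orientation covering, working out the action of generators of $\M(N_{g+1})$ on the fundamental group, computing the matrices of certain words in them, and then applying Galois conjugations and a long sequence of commutator relations. We know of no other proof.

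\medskip
None of these steps is needed if one regards $N_{g+1}$ as a torus with $g-1$ crosscaps. The crosscaps then give a basis of each representation. One crosscap can be slid through another along many different routes on the torus, and the product of two such slides is already an elementary matrix. Summing over a geometric series of routes separates the $k$ factors.

\medskip
Crosscap slides were introduced by Lickorish \cite{Li}; see also \cite{Sz}. Gadgil and Pancholi \cite[Lemma 3.1]{GP} used them as elementary moves on the homology of the surface itself, and our Lemma \ref{slide} is an equivariant version of their formula. The use of the unit theorem to pass from $\GL$ to $\SL$ follows \cite{GL} and \cite{DS}.

\medskip
Section 2 describes the covering and defines $\sigma$. In section 3 we compute the action of a crosscap slide, and in section 4 we deduce the theorem.

\section{The covering and its representations}

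Put $n:=g-1$ and $\zeta:=e^{2\pi i/k}$. We assume that $k\geq 2$. Since $R=\Z$ for both $k=1$ and $k=2$, the case $k=1$ follows from the case $k=2$ by projection to one factor.

\subsection{A torus with crosscaps}

Consider the covering $\tilde T:=\R^2/k\Z^2\rightarrow T:=\R^2/\Z^2$. We write its deck group $G=\Z^2/k\Z^2$ multiplicatively and denote by $a,b\in G$ the translations by $(1,0)$ and $(0,1)$.

Choose disjoint closed disks $D_1,\ldots,D_n$ in $T$ and replace each of them by a M\"obius band. The resulting surface $N$ is non-orientable of Euler characteristic $-n$, so it is $N_{g+1}$. Doing the same to all lifts of the disks in $\tilde T$, we get a covering $\tilde N\rightarrow N$ with deck group $G$.

For each $i$, fix a lift $\tilde D_i$ of $D_i$. Let $c_i\in H_1(\tilde N;\Z)$ be the class of the core of the band which replaces $\tilde D_i$, oriented so that $2c_i$ is the class of the counterclockwise boundary of $\tilde D_i$. As translations preserve the orientation of $\tilde T$, the class $xc_i$ is related in the same way to the disk $x\tilde D_i$, for every $x\in G$.

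For $0\leq\alpha<k$, define a character $\chi_\alpha$ of $G$ and an element $e_\alpha\in R[G]$ by
\[\chi_\alpha(a):=\zeta^\alpha,\qquad \chi_\alpha(b):=\zeta,\qquad e_\alpha:=\sum_{x\in G}\chi_\alpha(x)^{-1}x\;.\]
Then $xe_\alpha=e_\alpha x=\chi_\alpha(x)e_\alpha$ for $x\in G$. Let $L_\alpha$ be the $R$-submodule of $H_1(\tilde N;\C)$ generated by the elements $e_\alpha z$, where $z$ runs through the integral classes.

\begin{lemma}\label{basis}
The elements $e_\alpha c_1,\ldots,e_\alpha c_n$ form an $R$-basis of $L_\alpha$.
\end{lemma}

\begin{proof}
Form a $G$-space $X$ by attaching to $\tilde N$ a $2$-cell along the core of each band. A band together with its $2$-cell is contractible. If we collapse each of these pieces of $X$ to a point, we get the same $G$-space as by collapsing each disk $x\tilde D_i$ of $\tilde T$ to a point. Hence $H_\ast(X)\cong H_\ast(\tilde T)$, and the pair $(X,\tilde N)$ gives an exact sequence of $G$-modules
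\begin{equation}\label{exact}
H_2(\tilde T;\Z)\longrightarrow \Z[G]^n\stackrel{\iota}{\longrightarrow} H_1(\tilde N;\Z)\stackrel{q}{\longrightarrow} H_1(\tilde T;\Z)=k\Z^2
\end{equation}
with $\iota(\lambda_1,\ldots,\lambda_n)=\sum\lambda_ic_i$. It remains exact after tensoring with $\C$.

Suppose that $\sum r_ie_\alpha c_i=0$ with $r_i\in R$. Then $(r_1e_\alpha,\ldots,r_ne_\alpha)$ comes from $H_2(\tilde T;\C)$, so it is fixed by $b$. But $b$ multiplies it by $\zeta\neq 1$. Therefore all $r_i$ vanish.

To prove that the elements generate $L_\alpha$, let $u\in\Z^2=\pi_1(T)$ have image $x\in G$. Represent $u$ by a loop which avoids the disks, and lift it to a path $w$ in $\tilde N$. Then $w+xw+\ldots+x^{k-1}w$ is a cycle whose class $z_u$ satisfies $xz_u=z_u$ and $q(z_u)=ku$. Take for $u$ the vectors $(0,1)$ and $(1,1-\alpha)$. They form a basis of $\Z^2$, so by (\ref{exact}) the two classes $z_u$ and the $c_i$ generate $H_1(\tilde N;\Z)$ over $\Z[G]$. For both vectors we have $\chi_\alpha(x)=\zeta$. Thus $e_\alpha z_u=e_\alpha xz_u=\zeta e_\alpha z_u$, that is, $e_\alpha z_u=0$.
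\end{proof}

Let $\HH$ be the group of homeomorphisms of $\tilde N$ which commute with all elements of $G$. It acts $R$-linearly on each $L_\alpha$. Using the bases of Lemma \ref{basis}, we obtain a homomorphism
\[\rho=(\rho_0,\ldots,\rho_{k-1}):\HH\rightarrow\GL(n,R)^k\;.\]

\subsection{Descent to the mapping class group}

Every element of $\HH$ covers a homeomorphism of $N$. Let $\Gamma_0$ be the image of $\HH$ in $\M(N)$. Our covering is classified by an element $v$ of the finite set $\Hom(H_1(N;\Z),G)$, and a homeomorphism $f$ of $N$ with $v\circ f_\ast=v$ lifts to an element of $\HH$. Hence $\Gamma_0$ has finite index in $\M(N)$.

Suppose that an element of $\HH$ has trivial image in $\M(N)$. Lifting an isotopy, we see that it is isotopic to some $x\in G$, so it acts on $L_\alpha$ as the scalar $\chi_\alpha(x)$. Thus $\rho$ induces a homomorphism
\[\bar\rho:\Gamma_0\rightarrow P^k,\qquad P:=\GL(n,R)/R^\times\;.\]

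The image of $\SL(n,R)$ in $P$ is the kernel of $\det:P\rightarrow R^\times/(R^\times)^n$, so it has finite index by Dirichlet's unit theorem. There are only finitely many scalar matrices in $\SL(n,R)$, and we choose a congruence subgroup $\Delta$ of $\SL(n,R)$ which contains none of them except the identity. Then $\Delta$ maps injectively to $P$, and we may regard it as a subgroup of finite index in both $\SL(n,R)$ and $P$. We define
\begin{equation}\label{sigma}
\Gamma:=\bar\rho^{\,-1}(\Delta^k),\qquad \sigma:=\bar\rho\,|\,\Gamma:\ \Gamma\rightarrow\Delta^k\subseteq\SL(n,R)^k\;.
\end{equation}
The group $\Gamma$ has finite index in $\M(N)$.

\section{An explicit formula for crosscap slides}

Let $K$ be a disk with two crosscaps. Recall the \emph{crosscap slide} of \cite{Li}: we view $K$ as a M\"obius band in which a small disk has been replaced by the first crosscap, and we drag this small disk once along the core of the band. It comes back reflected, and the reflection extends over the crosscap. The result is a homeomorphism of $K$ which is the identity on $\partial K$ and which maps the core of the first crosscap to itself, reversing its orientation. These two properties are all we shall use.

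\begin{lemma}\label{slide}
Let $i\neq j$. For each $x\in G$ there is an element $Y_x\in\HH$ whose action on $H_1(\tilde N;\C)$ satisfies
\[Y_x(c_i)=-c_i\,,\qquad Y_x(c_j)=c_j+2xc_i\,,\qquad Y_x(c_l)=c_l\quad\text{for } l\neq i,j\,.\]
\end{lemma}

\begin{proof}
Choose a closed disk $B\subset T$ which contains $D_i$ and $D_j$ in its interior and misses the other $D_l$. Let $\tilde B$ be its lift containing $\tilde D_j$. Then $\tilde B$ contains $y\tilde D_i$ for some $y\in G$, and we can arrange that $y=x$. Indeed, take an ambient isotopy of $T$ which keeps all $D_l$ with $l\neq i$ fixed and drags $D_i$ around a loop whose class in $G$ is $xy^{-1}$. The lifted isotopy fixes $\tilde D_j$ and carries $y\tilde D_i$ to $x\tilde D_i$, so it suffices to replace $B$ by its final position.

In $N$, the disk $B$ becomes a disk $K$ with two crosscaps, of which we take the $i$-th as the first. The preimage of $K$ in $\tilde N$ consists of $k^2$ disjoint copies of $K$. Let $Y_x\in\HH$ be the lift of the crosscap slide on each copy and the identity elsewhere. It fixes $c_l$ for $l\neq i,j$ and sends $c_i$ to $-c_i$. It also fixes the curve $\partial\tilde B$, whose class is $2xc_i+2c_j$. Therefore
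\[2xc_i+2c_j=-2xc_i+2Y_x(c_j)\;,\]
which gives the formula for $Y_x(c_j)$.
\end{proof}

For $i\neq j$ and $z\in R$, we denote by $E_{ij}(z)$ the elementary matrix with entry $z$ in position $(i,j)$. By Lemma \ref{slide}, for $x,y\in G$ the product $Y_xY_y$ sends $c_j$ to $c_j+2(x-y)c_i$ and fixes all the other $c_l$. Applying $e_\alpha$, we find that
\begin{equation}\label{elem}
\rho_\alpha(Y_xY_y)=E_{ij}\bigl(2\chi_\alpha(x)-2\chi_\alpha(y)\bigr)\qquad\text{for all }\alpha\;.
\end{equation}

\section{Proof of the theorem}

Let $\Lambda$ be the subgroup of $\SL(n,R)$ generated by all $E_{ij}(2kz)$ with $i\neq j$ and $z\in R$.

\begin{lemma}\label{key}
The group $\rho(\HH)$ contains $\Lambda^k$.
\end{lemma}

To deduce the theorem, we use the following classical result (Vaserstein \cite{Va}, Tits \cite{Ti}; it builds on \cite{BMS}):

\begin{quote}
\emph{If $R$ is the ring of integers of a number field, $n\geq 3$ and $m\geq 1$, then the matrices $E_{ij}(mz)$ with $i\neq j$ and $z\in R$ generate a subgroup of finite index in $\SL(n,R)$.}
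\end{quote}

Since $n=g-1\geq 3$, it follows that $\Lambda\cap\Delta$ has finite index in $\SL(n,R)$. By Lemma \ref{key}, each element of $(\Lambda\cap\Delta)^k$ is of the form $\rho(F)$ with $F\in\HH$. By (\ref{sigma}), the mapping class covered by $F$ lies in $\Gamma$ and is sent to $\rho(F)$ by $\sigma$. Hence $\sigma(\Gamma)$ contains $(\Lambda\cap\Delta)^k$, and the theorem follows. \hfill $\Box$

\medskip
\emph{Proof of Lemma \ref{key}.} Fix $i\neq j$ and integers $\beta,\ell$ with $0\leq\beta<k$. With the slides of Lemma \ref{slide}, put
\[F:=\prod_{\nu=0}^{k-1}Y_{x_\nu}Y_{y_\nu}\,,\qquad\text{where }\ x_\nu:=a^\nu b^{\,\ell-\beta\nu},\quad y_\nu:=b^\nu\;.\]
By (\ref{elem}), we have $\rho_\alpha(F)=E_{ij}(z_\alpha)$ with
\[z_\alpha=2\zeta^\ell\sum_{\nu=0}^{k-1}\zeta^{(\alpha-\beta)\nu}-2\sum_{\nu=0}^{k-1}\zeta^\nu=
\begin{cases}2k\zeta^\ell&\text{if }\alpha=\beta\,,\\ 0&\text{if }\alpha\neq\beta\,.\end{cases}\]
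So $\rho(F)$ is $E_{ij}(2k\zeta^\ell)$ in the factor $\beta$ and the identity in every other factor. The powers of $\zeta$ generate the additive group of $R$, and therefore these elements generate $\Lambda^k$. \hfill $\Box$

\end{document}
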